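# Three values suffice: a sharp threshold for constructing optimal DSIC auctions with i.i.d. values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Wang construct an optimal dominant-strategy auction for any numbers of buyers and items when the values are i.i.d. on two points. They prove hardness when the number of support points grows with the input. We show that constructing an optimal auction is #P-hard already with **three** support points, and with every larger fixed number. Their two-point construction is therefore best possible in the support size. Our hard priors depend only on a size parameter, so the hardness survives unlimited preprocessing of the prior.

## 1. Results

There are $n$ additive buyers and $m$ items. All $nm$ values are independent draws from a rational distribution $F$ on $K$ positive points. A mechanism specifies allocation probabilities $x_{ij}(v)\ge0$, with $\sum_i x_{ij}(v)\le1$, and expected payments. Throughout, mechanisms are dominant-strategy incentive compatible (DSIC) and ex-post individually rational (IR), in expectation over their own randomness. The largest expected revenue is OPT.

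We use the conventions of Liu, Liu and Wang [1]. The numbers $n,m$ are unary. *Constructing* an optimal mechanism means producing a description that can be evaluated at any report profile in polynomial time. Construction is *#P-hard* if #P reduces in deterministic polynomial time to evaluating an optimal mechanism to a requested precision, whichever optimal mechanism the oracle fixes.

### Previous results

- For $K=2$ and all $n,m$, there is an explicit, efficiently computable optimal auction [1, Theorem A]. This extends results for two items [2] and for one buyer [3].
- If $K$ is part of the input, construction and computing OPT are #P-hard, even for $n=1$ and even for $m=2$ [1, Theorems B and C]. Earlier hardness [4] used non-identical items.
- If $K$ and one of $n,m$ are fixed, both problems take polynomial time [5].

The case left open in [1, Table 1] is fixed $K\ge3$ with $n$ and $m$ both growing. I know of no later result on it, though I could not search the literature.

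### New results

**Theorem 1.** Fix $K\ge3$. For every odd $\omega\ge3$ one can compute, in time polynomial in $\omega$, an instance $I_\omega=(F,n,m)$ with exactly $K$ support points, and rationals $\varepsilon,\eta>0$, with the following property.

Let $M$ be any mechanism for $I_\omega$ with revenue at least $\mathrm{OPT}-\varepsilon^2$. Given an oracle for the allocation probabilities of $M$ with error at most $\eta/2$, a fixed deterministic polynomial-time algorithm counts the satisfying assignments of every CNF formula with at most $\omega$ variables and at most $\omega$ clauses.

**Corollary 2.**

1. Constructing an optimal mechanism is #P-hard for every fixed $K\ge3$. Hence, unless $\#\mathrm P\subseteq\mathrm{FP}$, construction for a fixed $K$ takes polynomial time **if and only if $K\le2$**.
2. Unless $\#\mathrm P\subseteq\mathrm{FP/poly}$, no optimal mechanisms for the three-point instances $I_\omega$ can be evaluated within $\eta/2$ by polynomial-size circuits.

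The corollary follows from Theorem 1, the #P-completeness of #SAT [6], and [1, Theorem A]. Part 2 says that an efficient description does not even exist. In contrast, the hard single-buyer instances of [1] have a posted price as an optimal mechanism.

By [5], both $n$ and $m$ must grow in any such hardness result. Our theorem concerns construction only. Computing the number OPT for fixed $K\ge3$ remains open.

### Method and credit

From [1, Section 5] we take four ideas: a rare high value, tables of capacities, a greedy recursion with a contraction argument, and equality in Jensen's inequality. Everything we need about them is proved below.

The reductions in [1] store the instance in the support of $F$. We store it in the *report profile*. A three-point prior forces a recursion in which the supply left for each item is cut at an order statistic (§§3–4). Suitable profiles make this recursion count satisfying assignments (§5).

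The recursion determines only an average over exponentially many permutations of the buyers, and the count is exponentially small in that average. An asymmetric mechanism might hide it. In §6 an adaptive walk finds a profile at which the mechanism must reveal it.

## 2. The instance

Put
$$q=4\omega+4,\qquad W=8\omega(q+1)+q,\qquad \theta=2\omega(q+1)+q,$$
$$k_0=W+1+\theta,\qquad k=6k_0,\qquad m=6(2W+1)+5,$$
$$R=2\omega+11,\qquad L=Rm,\qquad n=100L,\qquad Q=n2^{nm},$$
$$\eta=\frac{(2n)^{-R}}{100},\qquad p=\frac{\eta}{48Q^2m^2},\qquad \mu=\frac{2k-3}{4},\qquad \lambda=\frac{m-1-\mu}{1+p}.$$
Then $k\le m$ and $0<\lambda<m$. Let $\varepsilon=2^{-(nm)^{c_1}}$, where $c_1$ is a large absolute integer constant chosen in Lemma 3. Let $D=1/\varepsilon-\lambda$.

The prior $F$ has the three values
$$\varepsilon^2,\quad 1,\quad 1+D\qquad\text{with probabilities proportional to}\qquad p,\quad 1,\quad\varepsilon .$$
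For $K>3$, add $K-3$ *extra* values $\frac12,\frac23,\dots,\frac{K-3}{K-2}$, each of weight $\varepsilon^3/K$. All these numbers have bit length polynomial in $\omega$.

## 3. From auctions to tables

A *base type* is a vector in $\{\varepsilon^2,1\}^m$. Its *hole set* is the set of items of value $\varepsilon^2$, and it *wants* the other items. The type $\mathbf 1$ has no holes. For a list $v$ of base types, let $w(v)=p^{\text{number of holes in }v}$.

A *position* is a pair $P=(i,v_{-i})$ of a buyer and base reports of her opponents. There are at most $Q$ positions. A *table* assigns a vector $y(P)\in[0,1]^m$ to each position. It is *feasible* if
$$\sum_{i:\ v_i\text{ wants }j}y_j(i,v_{-i})\le1\qquad\text{for every base profile }v\text{ and item }j. \tag{1}$$
Its value is
$$\Psi(y)=\sum_{(i,v_{-i})}w(v_{-i})\,g\big(y(i,v_{-i})\big),\qquad g(y)=\sum_{j<l}\min\{y_j,y_l\}-\mu\sum_jy_j .$$

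**Lemma 3.** Let $M$ have revenue at least $\mathrm{OPT}-\varepsilon^2$. There is a feasible table $y$ with
$$\Psi(y)\ge\max_{\text{feasible}}\Psi-p^{L+1}\qquad\text{and}\qquad |y_j(i,v_{-i})-x_{ij}(\mathbf 1,v_{-i})|\le\eta/2$$
for all positions and items.

*Proof.* In this proof, $O(\cdot)$ hides factors that do not depend on $\varepsilon$ and are at most $2^{(nm)^{c_0}}$ for an absolute constant $c_0$. In particular, $p^{-nm}=O(1)$. Let $\mathcal R$ denote revenue computed with the unnormalized weights of §2. The normalizing factor lies in $[1,4^{nm}]$.

**An upper bound for every mechanism.** For a base profile $v$, let $E_v$ be the set of entries $(i,j)$ of value 1. For $E\subseteq E_v$, let $v^E$ be the profile with the entries of $E$ raised to $1+D$. Every profile without extra values is uniquely of this form, and has weight $w(v)\varepsilon^{|E|}$.

The total payment $\rho$ at a profile equals welfare minus the utilities $u_i\ge0$, so $\rho\le m(1+D)$. Thus the profiles with $|E|\ge3$ or with an extra value contribute at most $O(\varepsilon^2)$.

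Below, $\alpha,\beta$ are distinct entries of $E_v$. For $\alpha=(i,j)$ put
$$\sigma_\alpha(v)=u_i(v^\alpha)-Dx_\alpha(v).$$
This is nonnegative by DSIC and IR. Let $n_{\alpha\beta}\in\{1,2\}$ be the number of distinct items in $\alpha,\beta$. Then
$$\begin{aligned}
\rho(v)&\le\sum_\alpha x_\alpha(v)+m\varepsilon^2,\\
\rho(v^\alpha)&\le1+D+\sum_{\beta\ne\alpha}x_\beta(v^\alpha)+m\varepsilon^2-Dx_\alpha(v)-\sigma_\alpha(v),\\
\rho(v^{\alpha\beta})&\le Dn_{\alpha\beta}+m-\sum_iu_i(v^{\alpha\beta}).
\end{aligned} \tag{2}$$
Add these with weights $1,\varepsilon,\varepsilon^2$. The coefficient of $x_\alpha(v)$ is $1-\varepsilon D=\lambda\varepsilon$. Each unordered pair contributes a constant plus $\varepsilon T_{\alpha\beta}$, where
$$T_{\alpha\beta}=x_\beta(v^\alpha)+x_\alpha(v^\beta)-\varepsilon\sum_iu_i(v^{\alpha\beta}).$$

If $\alpha,\beta$ belong to different buyers, their utilities at $v^{\alpha\beta}$ are at least $Dx_\alpha(v^\beta)$ and $Dx_\beta(v^\alpha)$. Hence $T_{\alpha\beta}\le2\lambda\varepsilon$.

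If both belong to buyer $i$, then
$$u_i(v^{\alpha\beta})\ge u_i(v^\alpha)+Dx_\beta(v^\alpha)\ge D\big(x_\alpha(v)+x_\beta(v^\alpha)\big).$$
This and the symmetric inequality give $T_{\alpha\beta}\le1-\max\{x_\alpha(v),x_\beta(v)\}+2\lambda\varepsilon$.

Collecting in $C_0$ the terms that do not depend on the mechanism, we get
$$\mathcal R(M)\le C_0+\varepsilon\sum_vw(v)\Big(B_v-\sum_\alpha\sigma_\alpha(v)\Big)+O(\varepsilon^2), \tag{3}$$
where
$$B_v=\lambda\sum_\alpha x_\alpha(v)-\sum_{\{\alpha,\beta\}\text{ of one buyer}}\max\{x_\alpha(v),x_\beta(v)\}.$$

Suppose that $x_{ij}(v)=y_j(i,v_{-i})$ whenever $(i,j)\in E_v$. The base types that want one given item have total weight $(1+p)^{m-1}$. Those that want two given items have total weight $(1+p)^{m-2}$. Using $\max\{s,t\}=s+t-\min\{s,t\}$ and the definition of $\lambda$, we obtain
$$\sum_vw(v)B_v=(1+p)^{m-2}\Psi(y). \tag{4}$$

**A matching mechanism for every feasible table $y$.** Treat all values below 1 as holes, and define $M_y$ as follows.

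- Suppose that no opponent of $i$ reports $1+D$. Draw $t$ uniformly from $[0,1)$ and put $Y=\{j:y_j(i,v_{-i})>t\}$. Buyer $i$ may buy items of $Y$ at price 1 each. For an additional fee $D$ she may buy any items at price 1 each. She pays the fee exactly when she values some item outside $Y$ at $1+D$, and she buys all accessible items of value at least 1.
- Otherwise, buyer $i$ receives, at price $1+D$ each, the items for which she is the first buyer reporting $1+D$.

In both cases truthful reporting gives her a best option, with nonnegative utility. Supply holds by (1) if nobody reports $1+D$. If exactly one buyer does, only she is served. If several do, everybody is under the second rule.

Under $M_y$ we have $x_{ij}(v)=y_j(i,v_{-i})$ on $E_v$, and $\sigma_\alpha(v)=0$. The three bounds in (2) are equalities up to $m\varepsilon^2$, $m\varepsilon^2$ and $m$. For entries of different buyers, $T_{\alpha\beta}=0$.

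For entries of one buyer $i$, consider $x_\beta(v^\alpha)+x_\alpha(v^\beta)-u_i(v^{\alpha\beta})/D$ given $Y$. It equals $2-2$, $1-1$ or $2-1$, according as two, one or none of the two items lie in $Y$. Its mean is therefore $1-\max\{x_\alpha(v),x_\beta(v)\}$. All payments are nonnegative, so
$$\mathcal R(M_y)\ge C_0+\varepsilon(1+p)^{m-2}\Psi(y)-O(\varepsilon^2). \tag{5}$$

**Conclusion.** For the given $M$, compare (3) with (5) for the zero table. Since $B_v=O(1)$, every $\sigma_\alpha(v)$ is $O(1)$.

Let $\alpha=(i,j)\in E_v$, and let $t$ be any base type that wants $j$. At $v^\alpha$, buyer $i$ can report $t$ and obtain utility at least $Dx_{ij}(t,v_{-i})-m$. Hence
$$x_{ij}(t,v_{-i})-x_{ij}(v)\le(\sigma_\alpha(v)+m)/D=O(\varepsilon).$$
Define $y_j(i,v_{-i})$ as the minimum of $x_{ij}(t,v_{-i})$ over the base types $t$ that want $j$. This table is feasible, and all these allocations are within $O(\varepsilon)$ of it. So (4) holds up to $O(\varepsilon)$, and (3) and (5) give $\Psi(y)\ge\max\Psi-O(\varepsilon)$. A sufficiently large absolute constant $c_1$ makes both errors as small as claimed. ∎

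## 4. The structure of near-optimal tables

The *context* of a position is the multiset $S$ of the nonempty hole sets of the opponents. Write $|S|$ for the number of these sets and $\|S\|$ for their total size. Call $S$ *small* if $\|S\|\le L$. Sums over $S$ count multiplicity, and $S-e$ removes one copy of $e$.

For $U\in[0,1]^m$, let $\operatorname{cut}(U)_j=\min\{U_j,\tau\}$, where $\tau$ is the $k$-th largest coordinate of $U$. For small $S$ define recursively
$$U_j(S)=\frac{1-\sum_{e\in S:\ j\notin e}y^*_j(S-e)}{n-|S|},\qquad y^*(S)=\operatorname{cut}(U(S)), \tag{6}$$
and let $\tau(S)$ be the level of the cut. Since $n\ge2L+1$, induction gives $0\le y_j^*(S)\le U_j(S)\le1/(n-|S|)$.

**Lemma 4.** Let $y$ be the table of Lemma 3, and let $S$ be small.

- **(a)** The average $\bar y(S)$ of $y$ over the positions with context $S$ satisfies $\|\bar y(S)-y^*(S)\|_\infty\le\eta$.
- **(b)** If $y^*_j(S)\ge y^*_l(S)$, then $y_j(P)\ge y_l(P)-\eta$ at *every* position $P$ with context $S$.
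- **(c)** If $y_j^*(S)=U_j(S)$, then the left side of (1) is at least $1-\eta$ at *every* base profile whose nonempty hole sets form $S$.

*Proof.* In the maximum norm, $g$ is $m^2$-Lipschitz and cut is 1-Lipschitz. We first show that
$$g(\operatorname{cut}(U))-g(z)\ge\tfrac14\|\operatorname{cut}(U)-z\|_\infty\qquad(0\le z\le U). \tag{7}$$
We have
$$g(z)=\int_0^1\gamma\big(|\{j:z_j>t\}|\big)\,dt,\qquad \gamma(s)=\frac{s(2s-2k+1)}4 .$$
Among the subsets of $\{j:U_j>t\}$, the unique maximizer of $\gamma(|\cdot|)$ is the whole set if it has at least $k$ elements, and the empty set otherwise. This maximizer is the level set of $\operatorname{cut}(U)$. Any other subset loses at least $1/4$. The level sets of $z$ and $\operatorname{cut}(U)$ differ for a set of $t$ of measure at least $\|\operatorname{cut}(U)-z\|_\infty$. This proves (7).

Extend $y^*$ by zero to contexts that are not small. This gives a feasible table. Indeed, at a profile with at most $L$ holes, (1) follows from (6). At any other profile, buyers without holes have entry zero. If some buyer has a nonzero entry, then at most $L+1$ buyers have holes, and the sum is at most $(L+1)/(n-L)\le1$.

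For small $S$ put
$$d(S)=\|\bar y(S)-y^*(S)\|_\infty,\qquad d^-(S)=\max_{e\in S}d(S-e),\qquad d^-(\emptyset)=0 .$$
Let $J(S)$ be $g(\bar y(S))$ minus the average of $g(y(P))$ over the positions with context $S$. Concavity gives $J(S)\ge0$.

Let $\bar U(S)$ be given by (6) with $\bar y$ in place of $y^*$. Averaging (1) over all permutations of the buyers gives $\bar y(S)\le\bar U(S)$. Also $\|\bar U(S)-U(S)\|_\infty\le d^-(S)$. So (7) yields
$$g(y^*(S))-g(\bar y(S))\ge\tfrac14d(S)-2m^2d^-(S).$$

Let $X=\max_{S\text{ small}}p^{\|S\|}(J(S)+d(S))$. Then $p^{\|S\|}d^-(S)\le pX$. The positions whose contexts are not small contribute at most $Qm^2p^{L+1}$ to $\Psi(y)$. Summing over positions,
$$p^{L+1}\ge\Psi(y^*)-\Psi(y)\ge\tfrac14X-2m^2QpX-Qm^2p^{L+1}.$$
Since $2m^2Qp\le1/8$, we get $X\le16Qm^2p^{L+1}$. Thus, for every small $S$,
$$J(S)+d(S)\le\xi:=16Qm^2p=\eta/(3Q).$$
This proves (a).

For (b), $J(S)$ is a sum of nonnegative Jensen gaps, one for each pair of items. Hence the average of $\min\{y_j,y_l\}$ is at least $\min\{\bar y_j,\bar y_l\}-\xi\ge\bar y_l-3\xi$. So the nonnegative quantity $\max\{y_l-y_j,0\}$ has average at most $3\xi$. At each position it is at most $3Q\xi=\eta$.

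For (c), the slack in (1) is nonnegative, and its average over the profiles in question is at most $n\xi$. There are at most $2^{nm}$ such profiles, so each has slack at most $Q\xi\le\eta$. ∎

## 5. Encoding two formulas in a profile

Call a CNF formula *standard* if it has $\omega$ variables and a list of exactly $2\omega$ clauses, repetitions allowed, that includes the $\omega$ clauses $x\vee\bar x$. A set of $\omega$ literals meets every clause of a standard formula exactly when it is a satisfying assignment.

Fix standard formulas $\varphi,\psi$ on the same variables. Our aim is to decide whether $\#\varphi>\#\psi$.

### 5.1 Roles and items

The set $\Omega$ of *roles* consists of a symbol $*$, six *labels* $1,\dots,6$, and the $2\omega$ literals. Thus $|\Omega|=R-4$, which is odd. Give $*$ weight 0, each label weight $\omega$, and each literal weight 1.

There are $q$ *tests*, each a subset of $\Omega$:

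- $\{1,3,5,6\}$, $\{1,4,5,6\}$, $\{2,3,5,6\}$ and $\{2,4,5,6\}$;
- $C\cup\{1,2,3,4,6\}$ for each clause $C$ of $\varphi$;
- $C\cup\{1,2,3,4,5\}$ for each clause $C$ of $\psi$.

Each item gets a *pattern*, a subset of $\Omega$. The *control items* come in $2W+1$ blocks, each consisting of six items with the same pattern:

- $(q+1)\operatorname{wt}(e)$ blocks with pattern $\{e\}$, for each role $e\ne*$;
- one block for each test, with that test as its pattern;
- $W+1$ *anchor* blocks with pattern $\{*\}$.

The remaining five items are *probes*, named $12,34,13,24$ and $h$. Probe $\ell\ell'$ has pattern $\{*,6,\ell,\ell'\}$. Probe $h$ has pattern $\{*,5,1,3\}$.

A buyer with role $e$ has as holes the items whose pattern contains $e$. A *guard* has as holes all control items, so she wants exactly the probes. For $A\subseteq\Omega$ and $0\le G\le4$, let $(A,G)$ be the context with one buyer for each role in $A$, and $G$ guards. It is small.

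Say that $A$ *hits* a block if it meets the block's pattern. Let $\mathcal F$ be the upward closed family of sets that hit at least $k_0$ blocks. By the choice of $k_0$, a set is in $\mathcal F$ exactly when it contains $*$ and either has weight above $2\omega$, or has weight $2\omega$ and meets every test. So $\mathcal F$ consists of:

- **(F1)** the sets containing $*$ of weight above $2\omega$;
- **(F2)** the sets $\{*,\ell,\ell'\}$ with two distinct labels, at least one of them 5 or 6;
- **(F3)** the two *beacons* $\{*,1,2\}$ and $\{*,3,4\}$;
- **(F4)** the sets $\{*,5\}\cup X$ for satisfying assignments $X$ of $\varphi$, and $\{*,6\}\cup X$ for satisfying assignments $X$ of $\psi$.

### 5.2 The level of the cut

For $n-4\le\nu\le n$, define $z_\nu$ on the subsets of $\Omega$ by
$$(\nu-|A|)z_\nu(A)+\sum_{e\in A}z_\nu(A-e)=\frac{\mathbf 1[A\in\mathcal F]}{\nu}. \tag{8}$$
Since $n\ge100R$, induction on $|A|$ gives
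$$z_\nu(A)=0\quad(A\notin\mathcal F),\qquad \frac{0.98}{n^2}\le z_\nu(A)\le\frac{1.03}{n^2}\quad(A\in\mathcal F). \tag{9}$$

**Lemma 5.** Let $\nu=n-G$. Then $\tau(A,G)=1/\nu+z_\nu(A)$. A control item has $y^*$-value $\tau(A,G)$ if $A$ hits its block, and $1/\nu$ otherwise.

*Proof.* The six items of a block have the same $U$-value, and there are only five probes. So $\tau$ is the $k_0$-th largest $U$-value of a block, whatever the values of the probes.

Fix $G$ and use induction on $|A|$. Guards want no control item. For a block that is not hit, (6) gives $U=1/\nu$. For a hit block with pattern $Z$, it gives
$$(\nu-|A|)\Big(U-\frac1\nu\Big)=\frac{|A\cap Z|}{\nu}-\sum_{e\in A\setminus Z}z_\nu(A-e)\ \ge\ (\nu-|A|)z_\nu(A).$$

If $A\notin\mathcal F$, fewer than $k_0$ blocks are hit, so $\tau=1/\nu$. If $A\in\mathcal F$, equality holds for the anchors, because $z_\nu(A-*)=0$. Then at least $k_0$ blocks have $U\ge1/\nu+z_\nu(A)$, and at most $W<k_0$ have a strictly larger value. This determines $\tau$, and the values of $y^*$ follow. ∎

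In particular, $1/n\le\tau(A,G)\le1.02/n$. The anchor equation is
$$(n-G-|A|)\,\tau(A,G)=1-\sum_{e\in A-*}\tau(A-e,G)\qquad(A\in\mathcal F). \tag{10}$$

### 5.3 The probes

We also denote a probe by its pattern.

**Lemma 6.** Let $Z$ be a probe with $Z\subseteq A$. If $G\le3$, then $y_Z^*(A,G)=\tau(A,G)$. If $G=4$, then $y_Z^*(A,4)=U_Z(A,4)$.

*Proof.* By (F2), $A\in\mathcal F$, and $A-e\in\mathcal F$ for some $e\in Z-*$. Subtracting (10) from (6) gives
$$\begin{aligned}(n-G-|A|)\big(U_Z-\tau\big)(A,G)={}&\sum_{e\in Z-*}\tau(A-e,G)-G\,y^*_Z(A,G-1)\\&+\sum_{e\in A\setminus Z}\big(\tau-y_Z^*\big)(A-e,G).\end{aligned}$$
The first sum has three terms, the middle term is absent for $G=0$, and the last sum is nonnegative.

For $G\le2$, the right side is at least $3/n-2.04/n>0$. For $G=3$, by (9), it is at least
$$\frac3{n-3}+\frac{0.98}{n^2}-\frac3{n-2}-\frac{3.09}{n^2}>0.$$
In these cases the probe is cut to $\tau$.

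For $G=4$ we show $0<\tau-U_Z\le2/n^2$ by induction on $|A|$. The first line of the right side lies in $[-1.08/n,-0.94/n]$. By induction, the second lies in $[0,0.02/n]$. Dividing by $n-4-|A|\ge0.99n$ proves the claim. ∎

Write $Y_Z(A)=y^*_Z(A,4)$ and $N=n-4$. For $c\le a\le|\Omega|$ define
$$\kappa(a,c)=(-1)^{a-c+1}\,\frac4{N+1}\cdot\frac{(a-c+1)!\,(N-a-1)!}{(N+1-c)!}.$$

**Lemma 7.** There are numbers $b_a$, the same for all probes, such that whenever $Z\subseteq A$ and $|A|=a$,
$$Y_Z(A)=b_a+\sum_{C\in\mathcal F,\ C\subseteq A}\frac{\kappa(a,|C|)}{1+|Z\setminus C|}. \tag{11}$$

*Proof.* For $C\subseteq A$ write $c=|C|$ and $r=a-c$. The solution of (8) for $\nu=N+1$ is
$$z_{N+1}(A)=\frac1{N+1}\sum_{C\in\mathcal F,\ C\subseteq A}\beta(a,c),\qquad \beta(a,c)=(-1)^r\frac{r!\,(N-a)!}{(N+1-c)!}.$$
Indeed, $(N+1-c)\beta(c,c)=1$, and $(N+1-a)\beta(a,c)+r\beta(a-1,c)=0$ for $r\ge1$.

By (6) and Lemmas 5 and 6, $Y_Z$ is the unique solution, on the sets containing $Z$, of
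$$(N-a)Y_Z(A)+\sum_{e\in A\setminus Z}Y_Z(A-e)=1-\frac4{N+1}-4z_{N+1}(A).$$
For $a\ge4$ define $b_a$ by $(N-a)b_a+(a-4)b_{a-1}=1-4/(N+1)$. If $u=|Z\setminus C|$, then exactly $r-u$ elements $e\in A\setminus Z$ satisfy $C\subseteq A-e$. Since $(r+1)!-(r-u)r!=(u+1)r!$,
$$(N-a)\kappa(a,c)+(r-u)\kappa(a-1,c)=-(u+1)\frac4{N+1}\beta(a,c).$$
Terms with a zero coefficient are omitted. So the right side of (11) satisfies the recursion. ∎

Call $12,34$ the *plus* probes and $13,24$ the *minus* probes.

**Lemma 8.** Let $\{*,6\}\subseteq A$ and $a=|A|$.

- **(a)** If $\{1,2,3,4\}\subseteq A$, then $Y_{12}=Y_{34}$, $Y_{13}=Y_{24}$ and $Y_{12}-Y_{13}=\kappa(a,3)/12$ at $A$.
- **(b)** Suppose $A$ misses exactly one label $\ell\in\{1,2,3,4\}$. One plus probe and one minus probe omit $\ell$. Their difference at $A$ is $\kappa(a,3)/6$.
- **(c)** At $A=\Omega$: if $\#\varphi>\#\psi$ then $Y_h\le Y_{12}$, and otherwise $Y_h\ge Y_{13}$.

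The differences in (a) and (b) have sign $(-1)^a$.

*Proof.* Apart from the beacons, $\mathcal F$ is invariant under permutations of $\{1,2,3,4\}$. In (a) and (b), the patterns being compared are related by such a permutation that preserves $A$. So only beacons contribute to the differences in (11).

In (a), the beacons contribute $(\frac12+\frac14)\kappa(a,3)$ to each plus probe and $(\frac13+\frac13)\kappa(a,3)$ to each minus probe. In (b), the one beacon inside $A$ contributes $\frac12\kappa(a,3)$ and $\frac13\kappa(a,3)$.

For (c), exchanging 5 and 6 exchanges the patterns of $h$ and $13$, and preserves (F1)–(F3). Each set in (F4) contributes $\pm(\frac13-\frac14)\kappa(a,\omega+2)$ to the difference. Thus
$$Y_h-Y_{13}=\frac{\kappa(a,\omega+2)}{12}\,(\#\varphi-\#\psi).$$
Here $a$ and $\omega$ are odd. Also $|\kappa(a,c+1)/\kappa(a,c)|=(N+1-c)/(a-c+1)>1$ for $c<a$. Therefore $\kappa(a,\omega+2)\le\kappa(a,3)<0$, and (c) follows from (a). ∎

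## 6. Making an arbitrary mechanism reveal the answer

Let $y$ be the table of Lemma 3. The oracle lets us read any entry of $y$ within $\eta$.

By Lemma 4(b), the inequalities of Lemma 8(c) hold up to $\eta$ at every position with context $(\Omega,4)$. They are uninformative at a position where all probes have equal entries. We must find a position where probes $12$ and $13$ are separated. Put
$$\Delta(P)=y_{12}(P)+y_{34}(P)-y_{13}(P)-y_{24}(P).$$

**Lemma 9.** With the oracle, one can find in deterministic polynomial time a position $P$ with context $(\Omega,4)$ and $\Delta(P)\le-100\eta$.

*Proof.* Choose a chain
$$A_6=\{*,6,1,2,3,4\}\subset A_7\subset\dots\subset A_{|\Omega|}=\Omega,\qquad |A_a|=a.$$
We find positions $P_a$ with context $(A_a,4)$ such that
$$(-1)^a\Delta(P_a)\ge s_a:=(2n)^{-a}. \tag{12}$$
This suffices, since $|\Omega|$ is odd and $s_{|\Omega|}\ge100\eta$. We can read $\Delta$ within $4\eta$, so choosing the best of several positions by their estimates loses at most $8\eta$.

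*Start.* There are at most $n^{11}$ positions with context $(A_6,4)$. By Lemmas 4(a) and 8(a), the average of $\Delta$ over them is at least $\kappa(6,3)/6-4\eta\ge16n^{-6}-4\eta$. Query them all and take the best. It satisfies (12).

*Step.* Let $P_a=(i,v_{-i})$. Give buyer $i$ the role in $A_{a+1}\setminus A_a$. This produces a profile $v$ whose nonempty hole sets form $(A_{a+1},4)$.

By Lemmas 6 and 4(c), the left side of (1) at $v$ lies in $[1-\eta,1]$ for each plus or minus probe. Add the two plus sums, subtract the two minus sums, and multiply by $(-1)^a$. The result is at most $2\eta$. We examine it buyer by buyer.

- Buyer $i$ wants all four probes. She contributes $(-1)^a\Delta(P_a)\ge s_a$.
- The buyers with roles $*$ and 6 want none of the four probes. They contribute 0.
- Any other buyer whose role $e$ is 5 or a literal wants all four, and has context $(A_{a+1}-e,4)$. By Lemmas 8(a) and 4(b), she contributes at least $-2\eta$.
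- A buyer with role $\ell\in\{1,2,3,4\}$ wants the one plus probe and the one minus probe that omit $\ell$. By Lemmas 8(b) and 4(b), she contributes at least $-\eta$.
- A guard wants all four and has context $(A_{a+1},3)$. There the four $y^*$-values are equal by Lemma 6. By Lemma 4(b), she contributes at least $-2\eta$.

The remaining buyers report $\mathbf 1$, and their positions $P$ have context $(A_{a+1},4)$. Summing over these positions,
$$\sum_P(-1)^{a+1}\Delta(P)\ge s_a-(2R+2)\eta\ge s_a-n\eta>0 .$$
There are at most $n$ of them. Query them all and let $P_{a+1}$ be the best. Then
$$(-1)^{a+1}\Delta(P_{a+1})\ge s_a/n-9\eta\ge s_{a+1}.\qquad∎$$

### Proof of Theorem 1

Take $P$ from Lemma 9. By Lemmas 8(a) and 4(b), its two plus entries differ by at most $\eta$, and so do its two minus entries. Hence $y_{13}(P)-y_{12}(P)\ge49\eta$. Lemmas 8(c) and 4(b) now give
$$y_h(P)-y_{13}(P)\ \begin{cases}\le-48\eta&\text{if }\#\varphi>\#\psi,\\ \ge-\eta&\text{otherwise.}\end{cases}$$
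We can read this difference within $2\eta$. So we can decide whether $\#\varphi>\#\psi$ for any two standard formulas, always using the same instance $I_\omega$ and the same mechanism $M$.

Now take a formula with at most $\omega$ variables and at most $\omega$ clauses. Adding unused variables and tautological clauses turns it into a standard formula $\varphi$, and multiplies its count by a known power of two.

For each integer $T$ with $0\le T<2^\omega$, we can write down a standard formula with exactly $T$ solutions. For $T=0$, pad $x\wedge\bar x$. For $T\ge1$, let $t_{\omega-1}\dots t_0$ be the binary digits of $T-1$, and pad the clauses
$$\bar x_i\vee\bigvee_{l>i,\ t_l=1}\bar x_l\qquad(\text{for each }i\text{ with }t_i=0).$$
They say that the binary number $x$ is at most $T-1$. Binary search over $T$ determines $\#\varphi$. ∎

## References

1. B. Liu, Z. Liu and Z. Wang. Optimal multi-item auctions with i.i.d. values. arXiv, October 2026.
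2. A. C.-C. Yao. Dominant-strategy versus Bayesian multi-item auctions: maximum revenue determination and comparison. EC 2017.
3. X. Chen, G. Matikas, D. Paparas and M. Yannakakis. On the complexity of simple and optimal deterministic mechanisms for an additive buyer. SODA 2018.
4. C. Daskalakis, A. Deckelbaum and C. Tzamos. The complexity of optimal mechanism design. SODA 2014.
5. C. Daskalakis and S. M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. EC 2012.
6. L. G. Valiant. The complexity of enumeration and reliability problems. SIAM J. Comput. 8, 1979.
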